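\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[On isotrivial anticanonical systems]
{On isotrivial anticanonical systems of Fano varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\IC}{IC}
\DeclareMathOperator{\IH}{IH}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Res}{Res}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
If a klt Fano threefold has smooth anticanonical divisors, then they are
not all isomorphic. This answers a question of Loginov and Trepalin.
The same holds in every dimension at least two when the anticanonical map
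is generically finite.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec1}

The anticanonical system of a Fano variety is a basic source of families
of Calabi--Yau varieties. Such a family need not move in moduli. For
example, all smooth anticanonical curves on the del Pezzo surface
$y^2=x^3+f_6(u,v)$ of degree one have $j$-invariant zero.
Konstantin Loginov and Andrey Trepalin asked whether this can happen in
dimension three (see \cite[Question 5.2]{lt}).

\begin{ques}\label{ques1.1}
Does there exist a smooth or mildly singular Fano threefold $X$ such that
the smooth members of $|-K_X|$ are all isomorphic?
\end{ques}

They expect a negative answer for smooth threefolds. They also point out
that, for a general smooth Fano threefold whose anticanonical divisor is
not very ample, it can be deduced from the work of
Avilov--Loginov--Przyjalkowski \cite{alp}.

For very ample divisors, Question \ref{ques1.1} is part of the classical
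study of varieties with isomorphic hyperplane sections (see
\cite{beauville-constant}, \cite{mckernan}, and \cite{pardini}). The
stronger property of maximal variation was established for curves on K3
surfaces by Dutta--Huybrechts \cite{dh} and Bakker \cite{bakker}.
Beauville raised the general problem in \cite{beauville-maximal}, and
Bricalli--Pirola treated very ample systems on varieties of positive
geometric genus in \cite{bp}. For curves on surfaces, see also \cite{cg}.

In higher dimensions the usual tool is a Lefschetz pencil. A linear system
which is only free and big need not contain one, and it may well be
isotrivial: the smooth Calabi--Yau hypersurfaces
$$
a_0x_0^{n+1}+\cdots+a_nx_n^{n+1}=0
$$
in $\mathbb P^n$ are all isomorphic. This system is not complete, and we
show that completeness is what prevents such examples. We allow singular
members, and we compare them up to birational equivalence. In this paper,
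Fano varieties have klt singularities.

\begin{thm}[Main Theorem]\label{thm1.2}
Let $X$ be a Fano variety of dimension $n\geq 2$. Assume that the general
members of $|-K_X|\neq\emptyset$ are normal, have canonical singularities,
and are birational to one another. We put $N=\dim|-K_X|$.
\begin{itemize}
\item[(i)] The anticanonical map of $X$ is not generically finite.
\item[(ii)] If $n=3$ and $N\geq 2$, then $N\leq 4$ and the anticanonical
image of $X$ is $\mathbb P(1,1,N-1)$. Moreover, the minimal resolution of
a general member of $|-K_X|$ is a K3 surface of Picard number $20$.
\item[(iii)] If $n=3$, then no member of $|-K_X|$ is smooth.
\end{itemize}
\end{thm}

Thus the answer to Question \ref{ques1.1} is negative.

\begin{cor}\label{cor1.3}
Let $X$ be a Fano threefold such that $|-K_X|$ has a smooth member. Then
$|-K_X|$ has two smooth members which are not isomorphic.
\end{cor}

These statements are sharp. All three surfaces in Theorem \ref{thm1.2}
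(ii) occur, and Corollary \ref{cor1.3} fails for log canonical
singularities (see Section \ref{sec7}). When $n\geq 4$, we do not treat
anticanonical maps with positive-dimensional fibers.

Theorem \ref{thm1.2} (i) is a consequence of the following result on
complete linear systems.

\begin{thm}\label{thm1.4}
Let $V$ be a smooth projective variety of dimension $n\geq 2$ with
$H^1(V,\mathcal O_V)=0$, and let $L$ be a globally generated big line
bundle on $V$. Consider the Hodge bundle with fibers $H^{n-1,0}(S)$, where
$S$ runs over the smooth members of $|L|$. Then every local section of
this bundle which is flat for the Gauss--Manin connection is the
restriction of a holomorphic $(n-1)$-form on $V$.
\end{thm}

The idea is that any other flat section would force the vanishing of a
part of the cohomology of a curve section. By the Riemann--Roch theorem,
this would produce a section of $L$ which does not come from the image of
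$V$ in projective space. Theorem \ref{thm1.4} also gives maximal variation
without very ampleness, for instance on Calabi--Yau and hyperk\"ahler
manifolds.

\begin{cor}\label{cor1.5}
In Theorem \ref{thm1.4}, assume further that $H^0(V,K_V)\neq 0$. Then the
Kodaira--Spencer map $H^0(S,L|_S)\to H^1(S,T_S)$ is injective for general
$S\in|L|$.
\end{cor}

All varieties are defined over $\mathbb C$. Our terminology for
singularities is that of \cite{kollar-book}.

\section{Linear systems}\label{sec2}

A linear system is called isotrivial (resp.~birationally isotrivial) if
the members in some dense Zariski open subset are isomorphic
(resp.~birational) to one another.

Let $V$ be a smooth projective variety and let $V\to\mathbb P^N$ be a
morphism. The cohomology groups $H^i$ of the preimages of general linear
subspaces of a fixed codimension form a polarizable variation of Hodge
structure on an open subset of a Grassmannian. By \cite[4.1.1 and
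4.2.6]{deligne}, its monodromy is semisimple, and its invariant part is
the image of the cohomology of the incidence variety. The incidence
variety is a Grassmann bundle over $V$, and the tautological classes
vanish on the linear sections. Hence the invariant part is the image of
$H^i(V)$. It has a unique complementary local system, which is a
subvariation of Hodge structure. We call this complement the
\emph{variable part}. We use the same term for any polarizable variation
of Hodge structure on a smooth variety.

The next lemma connects isotriviality with Theorem \ref{thm1.4}.

\begin{lem}\label{lem2.1}
Let $\{S_u\}_{u\in U}$ be a smooth projective family of $d$-dimensional
varieties over a smooth variety. If the $S_u$ are birational to one
another, then the subspaces $H^{d,0}(S_u)\subset H^d(S_u,\mathbb C)$ form
a flat subbundle.
\end{lem}

\begin{proof}
On a small ball around $o\in U$, we identify $H^d(S_u,\mathbb Q)$ with
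$H^d(S_o,\mathbb Q)$. The graph of a birational map
$S_o\dashrightarrow S_u$ gives an endomorphism of $H^d(S_o,\mathbb Q)$
which maps $H^{d,0}(S_o)$ onto $H^{d,0}(S_u)$. There are only countably
many endomorphisms. So the holomorphic map $u\mapsto H^{d,0}(S_u)$ has
countable image, and it is constant.
\end{proof}

We will use the following facts on a line bundle $M$ on a K3 surface with
$h^0(M)\geq 2$ (see \cite[Proposition 2.6, Corollary 3.2, and Proposition
8.1]{saint-donat}).
\begin{itemize}
\item[(a)] If $|M|$ has no fixed components, then it is free.
\item[(b)] If $|M|$ is free and $M^2=0$, then
$M\simeq\pi^*\mathcal O_{\mathbb P^1}(k)$ for a genus one fibration $\pi$
and some $k\geq 1$.
\item[(c)] If $M$ is ample and $|M|$ is not free, then the mobile part of
$|M|$ is composed with a genus one fibration whose fibers have degree one
with respect to $M$.
\end{itemize}

\section{Anticanonical divisors}\label{sec3}

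A Fano variety is a normal projective variety $X$ with klt singularities
such that $-K_X$ is ample. It is rationally connected by \cite{zhang}. In
particular, a resolution of $X$ has no nonzero holomorphic forms of
positive degree. The two lemmas of this section are standard.

\begin{lem}\label{lem3.1}
Let $X$ be a Fano variety of dimension $n\geq 2$ and let $S\in|-K_X|$ be
normal with canonical singularities. Then $S$ is irreducible,
$\omega_S\simeq\mathcal O_S$, and $(X,S)$ is canonical. If $n=3$ and $S$
is smooth, then $K_X$ is Cartier and a general member of $|-K_X|$ is a
smooth K3 surface.
\end{lem}

\begin{proof}
Since $S$ is ample, it is connected, and hence irreducible. As $X$ is
Cohen--Macaulay, we have an exact sequence
$$
0\to\mathcal O_X(K_X)\to\mathcal O_X(K_X+S)\to\omega_S\to 0
$$
whose middle term is trivial. Therefore $\omega_S\simeq\mathcal O_S$ and
the different on $S$ is zero. By inversion of adjunction (see
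\cite[Theorem 4.9]{kollar-book}), $(X,S)$ is plt. It is canonical because
$K_X+S$ is Cartier.

Assume that $n=3$ and that $S$ is smooth. Since $(X,S)$ is plt with zero
different, $X$ is smooth at the codimension one points of $S$. Thus $K_X$
is Cartier outside a finite subset of $S$. Let $\tau$ be the index one
cover of the analytic germ of $X$ at $x\in S$. It is \'etale outside $x$,
and $\tau^{-1}(x)$ is one point. The pullback of $(X,S)$ is plt, so the
germ $\tau^{-1}(S)$ is normal. Hence $\tau^{-1}(S\setminus\{x\})$ is a
connected \'etale cover of the simply connected germ $S\setminus\{x\}$.
This shows that $\deg\tau=1$. So $K_X$ is Cartier, and smoothness is an
open condition on $|-K_X|$. Finally, $H^1(S,\mathcal O_S)=0$ follows from
$H^1(X,\mathcal O_X)=H^2(X,K_X)=0$.
\end{proof}

\begin{lem}\label{lem3.2}
Let $X$ be a Fano threefold with $\dim|-K_X|\geq 1$ whose general
anticanonical divisor is normal with canonical singularities. Then there
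is a birational morphism $V\to X$ from a projective terminal threefold
such that $K_V$ is Cartier and $|-K_V|$ is free and is the strict
transform of $|-K_X|$. A general member $S\in|-K_V|$ is a smooth K3
surface, and $|-K_V|$ restricts to a complete linear system on $S$.
\end{lem}

\begin{proof}
By Lemma \ref{lem3.1}, the mobile pair $(X,|-K_X|)$ is canonical. It has a
crepant $\mathbb Q$-factorial terminal modification $(V,\mathcal S)$ by
\cite{alexeev}. Then $\mathcal S\subset|-K_V|$, and equality holds since
$h^0(-K_V)\leq h^0(-K_X)$. By \cite[Lemma 1.22]{alexeev}, the base locus
of $\mathcal S$ consists of finitely many smooth points of $V$, and a
general member $S$ is a smooth Cartier divisor. We have $K_S\sim 0$ and
$H^1(V,\mathcal O_V)=H^2(V,K_V)=0$. So $S$ is a K3 surface and
$\mathcal S|_S$ is complete. By (a) in Section \ref{sec2},
$\mathcal S|_S$ is free. Hence so is $\mathcal S$.
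\end{proof}

\section{Preliminary lemmas}\label{sec4}

The lemmas of this section are needed only when the anticanonical image of
a threefold is a surface. Let $S$ be a smooth Cartier divisor on a variety
$V$ and put $M=\mathcal O_S(S)$. We write
$\eta_S\in H^1(S,T_S\otimes M^{-1})$ for the class of
$$
0\to T_S\to T_V|_S\to M\to 0.
$$
The Kodaira--Spencer map $H^0(S,M)\to H^1(S,T_S)$ is $G\mapsto G\eta_S$.

\begin{lem}\label{lem4.1}
Let $V$ be a normal projective threefold and let $U$ be a dense open
subset of a linear system of Cartier divisors on $V$ with $\dim U\geq 2$.
Assume that every member of $U$ is isomorphic to a fixed K3 surface $S_o$.
Then the Kodaira--Spencer map of this family is zero. If moreover
$\eta_S=0$ for every $S\in U$, then $V$ is birational to
$S_o\times\mathbb P^1$.
\end{lem}

\begin{proof}
By \cite{fischer-grauert}, the family is analytically locally trivial.
This gives the first assertion. Since $H^0(S_o,T_{S_o})=0$, local
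holomorphic vector fields on $U$ lift uniquely to the total space, and
these lifts define a flat connection. We regard $S_o$ as a member of $U$
and fix an ample line bundle $A$ on $V$. The holonomy is contained in the
finite group $\Aut(S_o,A|_{S_o})$. We choose a point $x\in S_o$ whose
stabilizer in this group is trivial.

As $\dim U\geq 2$, there is a pencil $S_t=(F+tG=0)$ in our linear system
with $S_o=(F=0)$ and $G(x)=0$. Let $T$ be its intersection with $U$. Along
$S_t$, the lift of $\partial/\partial t$ is $(v_t,\partial/\partial t)$,
where $v_t$ is the unique section of $T_V|_{S_t}$ with normal component
$-G|_{S_t}$. By assumption, the normal sequence of $S_t$ has a splitting
$s_t$. Then $v_t=-s_t(G|_{S_t})$, and so $v_t(x)=0$. Thus the holonomy
over $T$ fixes $x$, and it is trivial.

The polarized isomorphisms $S_o\to S_t$ form a finite \'etale cover of $T$
whose monodromy is the holonomy. Hence the family over $T$ is
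algebraically isomorphic to $S_o\times T$. Its total space is birational
to $V$.
\end{proof}

\begin{lem}\label{lem4.2}
Let $\pi:S\to\mathbb P^1$ be a genus one fibration on a projective K3
surface and put $M=\pi^*\mathcal O(k)$ with $k\geq 1$. Assume that some
nonzero $\eta\in H^1(S,T_S\otimes M^{-1})$ satisfies $G\eta=0$ for every
$G\in H^0(S,M)$. Then $\pi$ has constant $j$-invariant and exactly three
singular fibers. These fibers are reducible, and $S$ has Picard number
$20$.
\end{lem}

\begin{proof}
We put $\mathcal E=\pi_*T_S$. The Leray spectral sequence gives
$$
0\to H^1(\mathcal E(-k))\to H^1(S,T_S\otimes M^{-1})\to
H^0((R^1\pi_*T_S)(-k))\to 0.
$$
The image of $\eta$ on the right is killed by all sections of the
globally generated bundle $\mathcal O(k)$, so it is zero. Hence $\eta$
lies in $H^1(\mathcal E(-k))$, and $G\eta=0$ in $H^1(\mathcal E)$ for
every $G$.

Since $H^0(S,T_S)=0$, we can write $\mathcal E=\bigoplus\mathcal O(-a_i)$
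with $a_i\geq 1$. For $a\geq 2$, the multiplication
$$
H^0(\mathcal O(k))\otimes H^0(\mathcal O(a-2))\to H^0(\mathcal O(a+k-2))
$$
is surjective. By Serre duality, no nonzero element of
$H^1(\mathcal O(-a-k))$ is killed by every $G$. Therefore $a_i=1$ for some
$i$. In other words, there is a nonzero section $v$ of
$T_S\otimes\pi^*\mathcal O(1)$.

Let us check that $d\pi(v)\in H^0(\mathbb P^1,\mathcal O(3))$ is nonzero.
Otherwise, the contraction of $v$ with the holomorphic two-form is the
pullback of a nonzero rational section of $\Omega^1_{\mathbb P^1}(1)$.
This section is regular because every fiber of $\pi$ has a component of
multiplicity one. This is impossible.

The cubic form $d\pi(v)$ vanishes at the critical values of $\pi$. So
there are at most three singular fibers. Outside the zeros of $d\pi(v)$,
the flow of $v$ identifies nearby fibers. Thus $j$ is constant, and every
singular fiber is additive with Euler number in $\{2,3,4,6,8,9,10\}$.
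These Euler numbers add up to $24$. Hence they are
$$
(10,10,4),\quad(10,8,6),\quad(9,9,6),\quad\text{or}\quad(8,8,8).
$$
An additive fiber with Euler number $e$ has $e-1$ components. So the
Picard number of $S$ is at least $2+(24-6)=20$, which is the maximum.
\end{proof}

\section{On the Radon transform}\label{sec5}

In this section, we pass from hyperplane sections to curve sections. We
use the decomposition theorem for pure Hodge modules and the resulting
Hodge structures on intersection cohomology (see \cite{saito1} and
\cite{saito2}).

Let $P=\mathbb P^N$ with $N\geq 2$, let $P^\vee$ be the dual projective
space, and let $I\subset P\times P^\vee$ be the incidence variety, with
projections $p$ and $q$. The Radon transform is
$$
\Rad(\mathcal K)=Rq_*p^*\mathcal K[N-1].
$$
The following theorem is due to Brylinski (see \cite{brylinski} and
\cite[Chapter IV]{kw}).

\begin{thm}\label{thm5.1}
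For a perverse sheaf $\mathcal K$ on $P$, the perverse cohomology
${}^p\mathcal H^i\Rad(\mathcal K)$ is constant for $i\neq 0$. The functor
${}^p\mathcal H^0\Rad$ induces an equivalence between the categories of
perverse sheaves on $P$ and on $P^\vee$ modulo constant ones.
\end{thm}

Let $\psi:Z\to P$ be a finite morphism from a normal projective variety of
dimension $n\geq 2$, with image $W$. Assume that
$\mathbb C(Z)/\mathbb C(W)$ is Galois with group $\Gamma$. Let
$\widetilde Z$ be a $\Gamma$-equivariant projective resolution of $Z$. For
a linear subspace $\Lambda\subset P$, we put
$Z_\Lambda=\psi^{-1}(\Lambda)$. If $\rho$ is an irreducible complex
representation of $\Gamma$ and $E$ is an object with a $\Gamma$-action,
then we put $E_\rho=\Hom_\Gamma(\rho,E)$. For Hodge structures and Hodge
modules, this is taken after complexification and carries the induced
Hodge filtration.

The perverse sheaf $\mathcal K=\psi_*\IC_Z$ underlies a pure Hodge module
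with a $\Gamma$-action. Each $\mathcal K_\rho$ is simple, because it is
the intermediate extension of an irreducible local system on an open
subset of $W$. On a dense open subset of $P^\vee$, the perverse sheaf
${}^p\mathcal H^0\Rad(\mathcal K)$ is given by the variation of Hodge
structure
$$
H\longmapsto\IH^{n-1}(Z_H).
$$
Let $\mathbb U$ be its variable part. Theorem \ref{thm5.1} and the
decomposition theorem give the following.

\begin{lem}\label{lem5.2}
The local system $\mathbb U_\rho$ is zero or irreducible. If it is not
zero, then $\Rad(\mathcal K_\rho)$ is the direct sum of
$\IC(\mathbb U_\rho)$ and of shifts of constant sheaves.
\end{lem}

The next lemma is the main step towards Theorem \ref{thm1.4}.

\begin{lem}\label{lem5.3}
Let $\tau$ be an irreducible representation of $\Gamma$. Assume that
$\mathbb U_\tau$ is nonzero and of Hodge type $(0,n-1)$, and that
$H^1(\widetilde Z,\mathbb C)_\tau=0$. Then $H^0(C,K_C)_\tau=0$ for the
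curve $C=Z_\Lambda$, where $\Lambda$ is a general linear subspace of
codimension $n-1$.
\end{lem}

\begin{proof}
By Bertini's theorem, $C$ is a smooth connected curve in the smooth locus
of $Z$. The hyperplanes containing $\Lambda$ form a linear subspace
$\Pi\simeq\mathbb P^{n-2}$ of $P^\vee$. We put $I_\Pi=q^{-1}(\Pi)$. As
$\Lambda$ moves in a dense open subset of the Grassmannian, the groups
$$
\mathbb E=H^{n-3}(I_\Pi,p^*\mathcal K)
$$
form a polarizable variation of Hodge structure with a $\Gamma$-action. We
compute $\mathbb E_\tau$ by means of each of the two projections.

The morphism $I_\Pi\to P$ is a $\mathbb P^{n-3}$-bundle outside $\Lambda$
and has fiber $\mathbb P^{n-2}$ over $\Lambda$. When $n=2$, it is just the
inclusion of $\Lambda$. The direct image of $\mathbb Q_{I_\Pi}$ is
$$
\bigoplus_{i=0}^{n-3}\mathbb Q_P(-i)[-2i]\oplus
\mathbb Q_\Lambda(2-n)[4-2n].
$$
By the projection formula, $\mathbb E$ is the sum of a constant variation
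and of
$$
H^{1-n}(\Lambda,\mathcal K|_\Lambda)(2-n)=H^1(C)(2-n).
$$
The invariant part of $H^1(C)$ comes from $H^1(\widetilde Z)$ (see Section
\ref{sec2}). So $H^1(C)_\tau$ has no invariant part by assumption.
Therefore, the variable part of $\mathbb E_\tau$ is $H^1(C)_\tau(2-n)$.

On the other hand, by proper base change, $\mathbb E_\tau$ is a
hypercohomology group of $\Rad(\mathcal K_\tau)|_\Pi$. We apply Lemma
\ref{lem5.2}. The constant summands contribute constant variations. Since
$\Pi$ is general, the remaining summand contributes
$\IH^{n-2}(\Pi,\mathbb U_\tau|_\Pi)$. We claim that
\begin{equation}\label{eq5.1}
F^{n-1}\IH^{n-2}(\Pi,\mathbb U_\tau|_\Pi)=0.
\end{equation}
Let $\mathcal M$ be the left $\mathcal D$-module of
$\IC(\mathbb U_\tau|_\Pi)$, with its decreasing Hodge filtration. The
subsheaf $F^1\mathcal M$ is generically zero by assumption. As
$\mathcal M$ has strict support $\Pi$, it has no nonzero sections
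supported on a proper closed subset. Hence $F^1\mathcal M=0$. The terms of
$F^{n-1}$ of the de Rham complex are
$\Omega^i_\Pi\otimes F^{n-1-i}\mathcal M$ with $i\leq n-2$, and they all
vanish. This proves \eqref{eq5.1}.

By comparing the two computations, we get
$F^{n-1}\bigl(H^1(C)_\tau(2-n)\bigr)=0$. This means that
$F^1H^1(C)_\tau=H^0(C,K_C)_\tau$ is zero.
\end{proof}

\section{Flat sections of Hodge bundles}\label{sec6}

We now prove Theorem \ref{thm1.4} and Corollary \ref{cor1.5}.

\begin{proof}[Proof of Theorem \ref{thm1.4}]
Let $\varphi:V\to W\subset P$ be the morphism given by the complete system
$|L|$. It is generically finite. Let $Z$ be the normalization of $W$ in a
Galois closure of $\mathbb C(V)/\mathbb C(W)$. We use the notation of
Section \ref{sec5}. Let $\Gamma_0\subset\Gamma$ be the subgroup
corresponding to $\mathbb C(V)$. Then $V\to Z/\Gamma_0\to W$ is the Stein
factorization of $\varphi$.

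Suppose that the theorem is false. After subtracting its invariant
component, we obtain a nonzero flat local section of type $(n-1,0)$ in the
variable part of $H^{n-1}(S)$. Its analytic continuations remain of type
$(n-1,0)$. They span a nonzero local system $\mathbb F$ of type $(n-1,0)$
without invariant part.

For general $H$, the divisor $S=\varphi^{-1}(H)$ is a resolution of
$Z_H/\Gamma_0$. By the decomposition theorem,
$\IH^{n-1}(Z_H)^{\Gamma_0}$ is a direct summand of the variation
$H^{n-1}(S)$. The complementary summand restricts to zero on a dense open
subset of $S$, so it has no $(n-1,0)$-part. Therefore, over a dense open
subset of $P^\vee$, we have
$$
\mathbb F\subset\mathbb U^{\Gamma_0}
=\bigoplus_\rho\mathbb U_\rho\otimes\rho^{\Gamma_0}.
$$
This decomposition respects Hodge types. By Lemma \ref{lem5.2}, there is
$\rho$ with $\rho^{\Gamma_0}\neq 0$ such that $\mathbb U_\rho$ is nonzero
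and entirely of type $(n-1,0)$.

Let $\tau$ be the dual of $\rho$. Then $\mathbb U_\tau$ is the complex
conjugate of $\mathbb U_\rho$, so it is of type $(0,n-1)$. Since
$n\geq 2$, we have $\tau\not\simeq\rho$. In particular, \emph{$\rho$ is
not the trivial representation}.

The variety $\widetilde Z/\Gamma_0$ has quotient singularities and is
birational to $V$. So
$H^1(\widetilde Z,\mathbb C)^{\Gamma_0}=H^1(V,\mathbb C)=0$. As
$\tau^{\Gamma_0}\neq 0$, we get $H^1(\widetilde Z,\mathbb C)_\tau=0$. Let
$C=Z_\Lambda$ be a general curve section. Lemma \ref{lem5.3} and Serre
duality give
$$
H^1(C,\mathcal O_C)_\rho=0.
$$

Let $g:C\to C_0=C/\Gamma$ be the quotient and let $L_0$ be the pullback of
$\mathcal O_P(1)$ to $C_0$. The group $\Gamma$ acts faithfully on $C$. So
$\mathcal G=(g_*\mathcal O_C)_\rho$ is a vector bundle of rank $\dim\rho$,
and $H^1(C_0,\mathcal G)=0$. By the Riemann--Roch theorem,
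$$
\chi(\mathcal G\otimes L_0)=h^0(\mathcal G)+\dim\rho\cdot\deg L_0>0.
$$
Hence $\rho$ occurs in $H^0(C,g^*L_0)$. We put
$V_1=\varphi^{-1}(\Lambda)$, which is the curve $C/\Gamma_0$. Since
$\rho$ is nontrivial and $\rho^{\Gamma_0}\neq 0$, the space
$$
H^0(V_1,L|_{V_1})=H^0(C,g^*L_0)^{\Gamma_0}
$$
contains a section which is not $\Gamma$-invariant.

Let $V=V_n\supset V_{n-1}\supset\cdots\supset V_1$ be the successive
general sections, with $\dim V_d=d$. The Kawamata--Viehweg vanishing
theorem gives $H^2(V_d,L^{-1})=0$ for $d\geq 3$. So
$H^1(V_d,\mathcal O_{V_d})=0$ for $d\geq 2$ by descending induction.
Consequently, the restriction map $H^0(V,L)\to H^0(V_1,L|_{V_1})$ is
surjective. But $|L|$ is complete, so every section of $L$ is the pullback
of a linear form on $P$. Its restriction to $C$ is $\Gamma$-invariant.
This is a contradiction.
\end{proof}

The one-form $\theta$ in the next proof is familiar from the theory of
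Lagrangian fibrations (compare \cite{bakker}; for very ample $L$, see
\cite{bp}).

\begin{proof}[Proof of Corollary \ref{cor1.5}]
Let $U\subset|L|$ be the set of smooth members, and take
$0\neq\omega\in H^0(V,K_V)$. The pullback of $\omega$ to the universal
member defines a holomorphic one-form $\theta$ on $U$ with values in
$H^{n-1,0}(S)$. At $S=(F=0)$, it is given by
$$
\theta(G)=\pm\Res_S(G\omega/F).
$$
It is closed for the Gauss--Manin connection because $d\omega=0$. It is
nonzero on every nonzero tangent vector. Its values are residues, so they
lie in the kernel of the Gysin map $H^{n-1}(S)\to H^{n+1}(V)$.

Suppose that the Kodaira--Spencer map is nowhere injective. Then the
period map of $H^{n-1}(S)$ has positive-dimensional fibers. They are the
fibers of an algebraic morphism by \cite[Theorem 1.1]{bbt}. We cut them by
general hypersurfaces, pass to the cover with level three structure, and
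shrink. Thus we may replace $U$ by an \'etale $U$-scheme which is a
topologically locally trivial family of smooth algebraic curves, along
each of which the Hodge structure is locally constant. The monodromy along
such a curve $T$ is finite. So it is trivial thanks to the level
structure.

Now $\theta|_T$ is a nonzero holomorphic one-form with values in a fixed
Hermitian vector space. Up to a constant, $\int_T\|\theta\|^2$ is the
integral of $\omega\wedge\overline\omega$ over the total space of the
family over $T$, and this is finite. Hence $\theta|_T$ extends
holomorphically to the smooth compactification of $T$. So it has a nonzero
period $\xi=\int_\gamma\theta$ along some loop $\gamma\subset T$.

We move $\gamma$ together with $T$. Since $\theta$ is closed, $\xi$
becomes a flat local section of the Hodge bundle. By Theorem \ref{thm1.4},
$\xi=\alpha|_S$ for a holomorphic form $\alpha$ on $V$. As the Gysin map
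kills $\xi$, we obtain
$\int_S\xi\wedge\overline\xi=\int_S\xi\wedge\overline\alpha=0$. This
contradicts $\xi\neq 0$.
\end{proof}

\section{Examples}\label{sec7}

Before proving Theorem \ref{thm1.2}, we check that it is sharp. The first
example realizes each case of (ii).

\begin{ex}\label{ex7.1}
For $k=1,2,3$, let $u,v,z,x,y$ be the coordinates of
$\mathbb P(1,1,k,4,6)$, and put $h_1=uvz$, $h_2=uz$, and $h_3=z$. We
consider the hypersurface
$$
X_k=(y^2=x^3+h_k^4)\subset\mathbb P(1,1,k,4,6)
$$
of degree $12$. Its affine cone is the double cover of $\mathbb C^4$
branched along $x^3+h_k^4=0$. At the singular points of this divisor, the
log canonical threshold is $\frac13+\frac14>\frac12$ by
\cite[Proposition 8.21]{kollar-pairs}. So the cone is klt. The action of
$\mathbb C^*$ on it is free outside the locus $u=v=0$, which has
codimension two. Hence $X_k$ is a Fano threefold with
$\mathcal O(-K_{X_k})=\mathcal O(k)$.

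The anticanonical sections are spanned by $z$ and the forms of degree $k$
in $u,v$. Thus $\dim|-K_{X_k}|=k+1$, and the anticanonical image is
$\mathbb P(1,1,k)$. A general member is
$$
(y^2=x^3+c(u,v)^4)\subset\mathbb P(1,1,4,6),
$$
where $c$ is a cubic form with distinct roots. These surfaces are all
isomorphic, and their singularities are $3E_6+A_1$. We note that $X_2$ is
even Gorenstein.
\end{ex}

\begin{ex}\label{ex7.2}
Let $f(u,v)$ be a general form of degree $42$. Then
$$
(x^7+y^3+z^2=f(u,v))\subset\mathbb P(1,1,6,14,21)
$$
is a quasi-smooth terminal Fano threefold from the list in
\cite{fletcher}. Its anticanonical system is the pencil $v=tu$, and
rescaling $u$ identifies the general members.
\end{ex}

\begin{ex}\label{ex7.3}
The projective cone over a smooth quartic surface $S$ is log canonical and
has ample anticanonical divisor $\mathcal O(1)$. Every smooth
anticanonical divisor is isomorphic to $S$.
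\end{ex}

\section{Proof of the main theorem}\label{sec8}

Let $X$ be as in Theorem \ref{thm1.2}. We begin with (i). Suppose that the
anticanonical map is generically finite. By Lemma \ref{lem3.1}, a general
member of $|-K_X|$ is irreducible. So there are no fixed components. We
take a projective resolution $V\to X$ on which the strict transform of
$|-K_X|$ is free. This system is a complete system $|L|$, because
pushforward embeds $H^0(V,L)$ in $H^0(X,-K_X)$. Moreover, $L$ is big.

A general $S\in|L|$ is a resolution of a variety with canonical
singularities and trivial canonical sheaf. Thus $h^{n-1,0}(S)=1$. By Lemma
\ref{lem2.1}, the Hodge bundle has a nonzero flat local section. On the
other hand, $V$ has no nonzero holomorphic forms of positive degree. This
contradicts Theorem \ref{thm1.4}, and (i) is proved.

\medskip

Next, we assume that $n=3$ and $N\geq 2$. We now take $V$ as in Lemma
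\ref{lem3.2}, and write $\varphi:V\to W\subset\mathbb P^N$ for the
anticanonical morphism. Birational K3 surfaces are isomorphic. So there is
a dense open subset $U\subset|-K_V|$ consisting of mutually isomorphic K3
surfaces. For $S\in U$, we put $M=\mathcal O_S(S)$. By (i), we have
$M^2=0$. Hence $M\simeq\pi^*\mathcal O(k)$ for a genus one fibration
$\pi$, where $k=h^0(M)-1=N-1$. Since the family is analytically locally
trivial, the pairs $(S,M)$ are all isomorphic.

The threefold $V$ is rationally connected, so it is not birational to
$S\times\mathbb P^1$. By Lemma \ref{lem4.1}, there is $S\in U$ such that
$\eta_S$ is nonzero and is killed by $H^0(S,M)$. Therefore, Lemma
\ref{lem4.2} applies. We conclude that $S$ has Picard number $20$, and
that $\pi$ has constant $j$-invariant and exactly three singular fibers,
all reducible. The following lemma completes the proof of (ii).

\begin{lem}\label{lem8.1}
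We have $k\leq 3$ and $W\simeq\mathbb P(1,1,k)$.
\end{lem}

\begin{proof}
A general hyperplane section $H$ of $W$ is the rational normal curve
$\varphi(S)$ of degree $k=N-1$. So $W$ is a surface of minimal degree. By
\cite{eh}, it is a plane, the Veronese surface, a smooth rational normal
scroll, or the cone $\mathbb P(1,1,k)$ with $k\geq 2$. In particular, $W$
is normal. If $W$ is a plane, then there is nothing to prove.

The morphism $\varphi$ is a genus one fibration with constant
$j$-invariant and $K_V\sim-\varphi^*H$. Let $D_i$ be the curves on $W$
over whose general points the fiber is singular, and let $e_i$ be the
Euler number of that fiber. We put $b_i=e_i/12$ and $B=\sum b_iD_i$. Then
$0<b_i<1$ and
\begin{equation}\label{eq8.1}
\sum_iH\cdot D_i=3.
\end{equation}
There are no multiple fibers in codimension one. Hence $B$ is the
discriminant part of the canonical bundle formula for $\varphi$. The
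moduli part is $\mathbb Q$-linearly trivial on every birational model of
$W$ because $j$ is constant (see \cite{ambro} and \cite[Section 7]{ps}).
As $V$ is klt, it follows that $(W,B)$ is klt and
$$
K_W+B\sim_{\mathbb Q}-H.
$$

Curves on the Veronese surface have even degree. So this surface is
excluded by \eqref{eq8.1}.

Suppose that $W$ is a smooth scroll. Let $f$ be a ruling, let $\sigma$ be
a minimal section, and put $a=H\cdot\sigma\geq 1$. Then
$B\equiv-K_W-H\equiv\sigma+(2-a)f$. We write $D_i\equiv x_i\sigma+y_if$
with $x_i,y_i\geq 0$. From $\sum b_ix_i=1$, we get $\sum x_i\geq 2$. By
\eqref{eq8.1}, we have $a\sum x_i+\sum y_i=3$. Thus $a=1$ and
$\sum y_i\leq 1$. This contradicts $\sum b_iy_i=2-a=1$.

Finally, let $W$ be a cone. On its minimal resolution $\mathbb F_k$, we
write the pullback of $K_W+B$ as $K_{\mathbb F_k}+B'+c\sigma$, where $B'$
is the strict transform of $B$ and $\sigma$ is the exceptional curve. We
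have $c<1$ since $(W,B)$ is klt. Intersecting with a ruling $f$ gives
$B'\cdot f=1-c>0$. So some component $D'$ of $B'$ satisfies
$D'\cdot f\geq 1$. Its degree is $D'\cdot(\sigma+kf)\geq k$. By
\eqref{eq8.1}, we obtain $k\leq 3$.
\end{proof}

It remains to prove (iii). Suppose that $|-K_X|$ has a smooth member. By
Lemma \ref{lem3.1}, $K_X$ is Cartier and a general member $S$ is a smooth
K3 surface. The line bundle $A=\mathcal O_S(-K_X)$ is ample, and $|-K_X|$
restricts to the complete system $|A|$. Hence
$$
N=h^0(S,A)=\tfrac12A^2+2\geq 3.
$$
So the above discussion applies, and $S$ is isomorphic to its strict
transform on $V$. The rational map given by $|A|$ is then composed with
$\pi$. Since $A$ is ample, $|A|$ is not free. By (c) in Section
\ref{sec2}, the fibers of $\pi$ have degree one with respect to $A$, so
they are all irreducible. But $\pi$ has three reducible fibers. This
contradiction proves (iii).

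This completes the proof of Theorem \ref{thm1.2}. Corollary \ref{cor1.3}
follows from (iii) and Lemma \ref{lem3.1}.

\begin{thebibliography}{BBT}

\bibitem[Al]{alexeev}
V.~Alexeev, General elephants of $\mathbb Q$-Fano 3-folds,
Compositio Math. \textbf{91} (1994), 91--116.

\bibitem[Am]{ambro}
F.~Ambro, Shokurov's boundary property,
J. Differential Geom. \textbf{67} (2004), 229--255.

\bibitem[ALP]{alp}
A.~Avilov, K.~Loginov, V.~Przyjalkowski, Coregularity of smooth Fano
threefolds, Commun. Number Theory Phys. \textbf{18} (2024).

\bibitem[Ba]{bakker}
B.~Bakker, A short proof of a conjecture of Matsushita,
Adv. Math. \textbf{482} (2025).

\bibitem[BBT]{bbt}
B.~Bakker, Y.~Brunebarbe, J.~Tsimerman, o-minimal GAGA and a conjecture of
Griffiths, Invent. Math. \textbf{232} (2023), 163--228.

\bibitem[Be1]{beauville-constant}
A.~Beauville, Sur les hypersurfaces dont les sections hyperplanes sont
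\`a module constant, in {\em The Grothendieck Festschrift, Vol.~I},
121--133, Birkh\"auser, 1990.

\bibitem[Be2]{beauville-maximal}
A.~Beauville, Maximal variation of linear systems, arXiv:2511.22329.

\bibitem[BP]{bp}
D.~Bricalli, G.~P.~Pirola, On the maximal variation problem and Lefschetz
pencils, arXiv:2606.27893.

\bibitem[Br]{brylinski}
J.-L.~Brylinski, Transformations canoniques, dualit\'e projective,
th\'eorie de Lefschetz, transformations de Fourier et sommes
trigonom\'etriques, Ast\'erisque \textbf{140--141} (1986), 3--134.

\bibitem[CG]{cg}
X.~Chen, F.~Gounelas, Isotrivial smooth curves on surfaces,
arXiv:2607.19256.

\bibitem[D]{deligne}
P.~Deligne, Th\'eorie de Hodge II,
Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[DH]{dh}
Y.~Dutta, D.~Huybrechts, Maximal variation of curves on K3 surfaces,
Tunis. J. Math. \textbf{4} (2022).

\bibitem[EH]{eh}
D.~Eisenbud, J.~Harris, On varieties of minimal degree (a centennial
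account), Proc. Sympos. Pure Math. \textbf{46}, Part 1 (1987), 3--13.

\bibitem[FG]{fischer-grauert}
W.~Fischer, H.~Grauert, Lokal-triviale Familien kompakter komplexer
Mannigfaltigkeiten, Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. II
(1965), 89--94.

\bibitem[IF]{fletcher}
A.~R.~Iano-Fletcher, Working with weighted complete intersections, in
{\em Explicit birational geometry of 3-folds}, 101--173, Cambridge Univ.
Press, 2000.

\bibitem[KW]{kw}
R.~Kiehl, R.~Weissauer, {\em Weil conjectures, perverse sheaves and
$l$-adic Fourier transform}, Springer, 2001.

\bibitem[K1]{kollar-pairs}
J.~Koll\'ar, Singularities of pairs,
Proc. Sympos. Pure Math. \textbf{62}, Part 1 (1997), 221--287.

\bibitem[K2]{kollar-book}
J.~Koll\'ar, {\em Singularities of the minimal model program},
Cambridge Univ. Press, 2013.

\bibitem[LT]{lt}
K.~Loginov, A.~Trepalin, On the coregularity of del Pezzo surfaces with
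du Val singularities, arXiv:2603.03041.

\bibitem[M]{mckernan}
J.~M\textsuperscript{c}Kernan, Varieties with isomorphic or birational
hyperplane sections, Internat. J. Math. \textbf{4} (1993).

\bibitem[P]{pardini}
R.~Pardini, Some remarks on varieties with projectively isomorphic
hyperplane sections, Geom. Dedicata \textbf{52} (1994).

\bibitem[PS]{ps}
Yu.~G.~Prokhorov, V.~V.~Shokurov, Towards the second main theorem on
complements, J. Algebraic Geom. \textbf{18} (2009), 151--199.

\bibitem[SD]{saint-donat}
B.~Saint-Donat, Projective models of K-3 surfaces,
Amer. J. Math. \textbf{96} (1974), 602--639.

\bibitem[S1]{saito1}
M.~Saito, Modules de Hodge polarisables,
Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

\bibitem[S2]{saito2}
M.~Saito, Mixed Hodge modules,
Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\bibitem[Z]{zhang}
Q.~Zhang, Rational connectedness of log $\mathbb Q$-Fano varieties,
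J. Reine Angew. Math. \textbf{590} (2006), 131--142.

\end{thebibliography}

\end{document}
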